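# Mixing rates and enhanced dissipation time-scales for rough velocity fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coti Zelati, Delgadino and Elgindi converted inviscid mixing rates into enhanced dissipation time-scales for Lipschitz velocity fields. We remove the Lipschitz assumption for passive scalars on $\mathbb T^d$ and determine the optimal exponents. Our bound holds for fields with $\sigma\le 1$ derivatives in $L^r$ whenever $r(1+\sigma)>2$, which includes all Hölder classes and $W^{1,r}$ for every $r>1$. For example, exponential mixing in $W^{1,r}$ gives the time-scale $\nu^{-d/(2r+d)}|\ln\nu|^{4r/(2r+d)}$, and both powers are sharp for $r<\infty$. For bounded data, the Lipschitz time-scales persist in every $W^{1,r}$ with $r>1$. When $r(1+\sigma)<2$, exponential mixing implies no time-scale $\nu^{-q}$ with $q<1$.

## 1. Introduction

Stirring creates small scales, and diffusion removes small scales quickly. This article measures the combined effect when the stirring is not Lipschitz. On $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, $d\ge2$, we consider real mean-free solutions of

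$$\partial_tf+u\cdot\nabla f=\nu\Delta f,\qquad f(0)=f^{in}.\tag{1.1}$$

### 1.1. Mixing by rough flows

Let $0<\sigma\le1$ and $1\le r\le\infty$. We write $u\in\mathcal B^\sigma_r$ if $u\in L^\infty([0,\infty);L^r)$ is divergence free and, for some $K>0$,

$$\|u(t,\cdot+h)-u(t,\cdot)\|_{r}\le K|h|^\sigma\qquad\text{for a.e. }t\text{ and all }h.\tag{1.2}$$

This class contains the divergence-free fields in $L^\infty_tW^{\sigma,r}$. The case $r=\infty$ is the Hölder class, and $\sigma=r=1$ is $BV$.

A *flow* of $u$ is a measurable family of volume-preserving maps $X_t$ such that $t\mapsto X_t(x)$ is an integral curve of $u$ for a.e. $x$. We say that $u$ *mixes with rate* $\varrho$ if one of its flows satisfies

$$\Big|\int\varphi(X_s)\,\psi(X_t)\,dx\Big|\le\varrho(t-s)\|\nabla\varphi\|_2\|\nabla\psi\|_2\tag{1.3}$$

for all $0\le s<t$ and all mean-free $\varphi,\psi\in H^1$. For $\sigma=1$ the flow is essentially unique [2, 10], and (1.3) is the dual form of the $\dot H^1\to\dot H^{-1}$ mixing hypothesis of [9]. Uniqueness plays no role below.

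### 1.2. Enhanced dissipation

The *dissipation time* $T_\nu$ is the infimum of those $T$ for which $\|f(s+T)\|_2\le\frac12\|f(s)\|_2$ for all $s\ge0$ and all mean-free data at time $s$. By iteration, $\|f(t)\|_2\le e^{-ct/T_\nu}\|f^{in}\|_2$ for $t>T_\nu$. One always has $T_\nu\lesssim\nu^{-1}$.

After the qualitative theory of [7], Coti Zelati, Delgadino and Elgindi [9] proved that for Lipschitz fields

$$\varrho(t)=at^{-p}\ \Longrightarrow\ T_\nu\lesssim\nu^{-\frac2{2+p}},\qquad\quad \varrho(t)=a_1e^{-a_2t^p}\ \Longrightarrow\ T_\nu\lesssim|\ln\nu|^{2/p}.\tag{1.4}$$

Related bounds are due to Feng and Iyer [14]. Cooperman, Iyer, Rowan and Son [8] refined the constants and allowed time-inhomogeneous rates. Some particular flows achieve $|\ln\nu|$ [12, 18].

Much less is known below Lipschitz regularity. To our knowledge, the only general upper bound is [9, Theorem 4.4]: exponential mixing in $W^{1,r}(\mathbb T^2)$, $r>2$, gives $T_\nu\lesssim\nu^{-1/(r-1)}|\ln\nu|^2$. On the other hand, [8] constructs a $\nu$-dependent family of uniformly bounded exponential mixers with no enhanced dissipation. Logarithmic lower bounds on $T_\nu$ for Sobolev fields are in [5, 17], and rough shear flows are studied in [6].

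### 1.3. The problem

Given $\sigma$, $r$ and $\varrho$, find the best bound on $T_\nu$ that follows from (1.2) and (1.3).

### 1.4. The main results

Set $\kappa=1+\sigma+d/r$. In the first three statements we assume $r(1+\sigma)>2$.

**Polynomial mixing** [Corollary 2.5]. If $\varrho(t)=at^{-p}$, then

$$T_\nu\lesssim\nu^{-q},\qquad q=1-\frac{2\sigma p}{p\kappa+2+2\sigma}.\tag{1.5}$$

**Exponential mixing** [Corollary 2.5]. If $\varrho(t)=a_1e^{-a_2t^p}$, then

$$T_\nu\lesssim\nu^{-1+2\sigma/\kappa}\,|\ln\nu|^{2(1+\sigma)/(p\kappa)}.\tag{1.6}$$

At $(\sigma,r)=(1,\infty)$, these two bounds reduce to (1.4).

**Bounded data** [Corollary 2.5]. If $\sigma=1$ and $1<r<\infty$, then $\|f(t)\|_2\lesssim(T/t)^{r/2}\|f^{in}\|_\infty$, where $T$ is the Lipschitz time-scale in (1.4).

**Optimality** [Theorem 4.1]. For every non-Lipschitz class, (1.6) with $p=1$ cannot be improved, not even in the logarithm. The exponent $q$ in (1.5) cannot be lowered. If $r(1+\sigma)<2$, then for each $\delta>0$ there is an exponentially mixing $u\in\mathcal B^\sigma_r$ with $T_\nu\ge\nu^{-1+\delta}$.

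*Remark.* The critical line $r(1+\sigma)=2$ is not settled in general, although bounded $BV$ fields are covered in Section 3. Our lower bound for polynomial mixing misses (1.5) by a power of $|\ln\nu|$. The examples are not time-periodic, and they use the fact that $T_\nu$ is a supremum over starting times.

### 1.5. Structure of the article

Section 2 proves the upper bounds. As in [9], small dissipation forces the viscous solution to follow the inviscid dynamics, which contradicts mixing. The $H^2$ estimate used there is replaced by a chain of parabolic cylinders whose size adapts to each trajectory. Section 3 lists special cases, and Section 4 constructs the examples.

## 2. The general result

Throughout this section $u\in\mathcal B^\sigma_r$ with $r(1+\sigma)>2$, and constants depend only on $d,\sigma,r$. Put

$$\theta=\frac{r(1+\sigma)}2\in(1,\infty],\qquad\Lambda=K^{\frac2{1+\sigma}}\nu^{-\frac{1-\sigma}{1+\sigma}}.$$

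**Theorem 2.1.** *Suppose that $u$ mixes with rate $\varrho$. Let $\nu,\tau>0$ and $T_0=\tau+\varrho(\tau)/\nu$. Then*

$$T_\nu\le C\Big(T_0+\nu^{-1}\big(K\nu^\sigma\tau^{1+\sigma}\big)^{2/\kappa}\Big).\tag{2.1}$$

*If $r<\infty$, then also*

$$\|f(t)\|_2\le C\Big(\frac{T_0+\Lambda\tau^2}{t}\Big)^{\theta/2}\|f^{in}\|_\infty.\tag{2.2}$$

### 2.1. Basic properties of solutions

Functions on $\mathbb T^d$ are regarded as periodic functions on $\mathbb R^d$, and $\langle g\rangle_A$ is the average of $g$ over $A$. Fix a smooth probability density $\phi$ supported in $B_1$, and let $\phi_\ell=\ell^{-d}\phi(\cdot/\ell)$.

**Lemma 2.2.** *For bounded mean-free data, (1.1) has a unique weak solution in $L^\infty_{t,x}\cap L^2_tH^1_x$. It is continuous in $L^2$, obeys the maximum principle, and for every $\beta\in C^2(\mathbb R)$ satisfies*

$$\partial_t\beta(f)+\nabla\cdot(u\beta(f))=\nu\Delta\beta(f)-\nu\beta''(f)|\nabla f|^2.\tag{2.3}$$

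*Moreover,*

$$\|f(s+t)\|_\infty\le C(\nu t)^{-d/4}\|f(s)\|_2.\tag{2.4}$$

*Proof.* For smooth drifts, Nash's inequality $\|f\|_2^{2+4/d}\le C\|\nabla f\|_2^2\|f\|_1^{4/d}$ and the $L^1$ contraction give the $L^1\to L^2$ bound $C(\nu t)^{-d/4}$ on mean-free data. Applied to the adjoint equation, this is (2.4). Mollifying $u$ and taking a weak limit yields a solution with (2.4) and the maximum principle.

Now let $f$ be any solution in the stated class. As in [10], $f*\phi_\ell$ solves (1.1) with the source

$$\int\nabla\phi_\ell(h)\cdot\big(u(x)-u(x-h)\big)\big(f(x-h)-f(x)\big)\,dh.$$

Its $L^1_x$ norm is at most $CK\ell^{\sigma-1}\sup_{|h|\le\ell}\|f(\cdot-h)-f\|_{r'}$. The supremum is at most $\ell\|\nabla f\|_2$ if $r\ge2$, and at most $(2\|f\|_\infty)^{1-2/r'}(\ell\|\nabla f\|_2)^{2/r'}$ if $r<2$. Since $\sigma-1+2/r'=1+\sigma-2/r>0$, the source tends to zero in $L^1$ on bounded time intervals. This gives (2.3), continuity in $L^2$ and uniqueness. ∎

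In particular $\frac d{dt}\|f\|_2^2=-2\nu\|\nabla f\|_2^2$. The solution operator extends to $L^2$ by density, so it suffices to consider bounded data.

### 2.2. Oscillation in a moving cylinder

Cylinders that follow a flow were used by Vasseur [19] and Yang [20], and the truncation below is in the spirit of De Giorgi. Given an integral curve $X_t=X_t(x)$, write

$$f_\ell(t)=\langle f(t)\rangle_{B_\ell(X_t)},\qquad g_\ell(t)=\ell\,\big\langle|\nabla f(t)|^2\big\rangle^{1/2}_{B_\ell(X_t)}.$$

**Lemma 2.3.** *There is $\varepsilon_0=\varepsilon_0(d)>0$ with the following property. Let $I$ be a time interval with $\ell^2\le\nu|I|\le3\ell^2$, and suppose that*

$$\frac1\ell\int_I\big\langle|u(t,\cdot)-u(t,X_t)|\big\rangle_{B_\ell(X_t)}\,dt\le\varepsilon_0.\tag{2.5}$$

*Set $\delta^2=\nu\ell^{-2}\int_Ig_\ell^2\,dt$ and $c=\langle f_\ell\rangle_I$. Then $|f_\ell(t)-c|\le C(\delta+g_\ell(t))$ for a.e. $t\in I$.*

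*Proof.* Take $s,t\in I$ with $f(s),f(t)\in H^1$ and $a:=f_\ell(t)-f_\ell(s)\ne0$. Fix a smooth $\beta_0:\mathbb R\to[0,1]$ that vanishes on $(-\infty,0]$ and equals one on $[1,\infty)$. Let

$$\beta(z)=\beta_0\Big(\frac{z-f_\ell(s)}a\Big),\qquad h(t')=\int\phi_\ell(y-X_{t'})\,\beta(f(t',y))\,dy.$$

The Poincaré inequality gives $h(s)\le Cg_\ell(s)/|a|$ and $h(t)\ge1-Cg_\ell(t)/|a|$. By (2.3), $h$ is absolutely continuous and

$$h'=\int\nabla\phi_\ell\cdot(u-\dot X)\beta(f)-\nu\int\beta'(f)\nabla\phi_\ell\cdot\nabla f-\nu\int\phi_\ell\,\beta''(f)|\nabla f|^2.$$

Because $|\beta|\le1$, the first term contributes at most $C\varepsilon_0$ after integration over $I$. The other two contribute at most $C\delta/|a|$ and $C\delta^2/a^2$. Hence

$$1\le C\varepsilon_0+C\,\frac{g_\ell(s)+g_\ell(t)+\delta}{|a|}+C\frac{\delta^2}{a^2}.$$

For small $\varepsilon_0$ this gives $|a|\le C(\delta+g_\ell(s)+g_\ell(t))$. Average over $s$ and use $\langle g_\ell\rangle_I\le\delta$. ∎

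### 2.3. Distance between the viscous and inviscid dynamics

**Proposition 2.4.** *Let $J=[t_0,t_0+2\tau]$, $m=\|f(t_0)\|_2>0$, $M\ge\|f(t_0)\|_\infty$ and $\mathcal D=\nu\int_J\|\nabla f\|_2^2\,dt$. For every flow of $u$,*

$$\frac1\tau\int_{t_0}^{t_0+\tau}\!\!\int|f(s,X_s)|\,\big|f(s+\tau,X_{s+\tau})-f(s,X_s)\big|\,dx\,ds\le Cm\sqrt{\mathcal D}\,\Big(1+\Lambda\tau(M/m)^{2/\theta}\Big)^{1/2}.$$

*Proof.* A dyadic subinterval $I\subset J$ has level $n$ if $|I|=2^{-n}|J|$. For such $I$, let $\ell_n=\sqrt{\nu|I|}$ and $I^*=3I\cap J$, where $3I$ is the concentric triple.

*Step 1: a partition for each trajectory.* Call $I$ *bad* for $x$ if (2.5) fails on $I^*$ with $\ell=\ell_n$. By Minkowski's inequality, volume preservation and (1.2), the left side of (2.5) has $L^r_x$ norm at most

$$3|I|K\ell_n^{\sigma-1}=3(\Lambda|I|)^{(1+\sigma)/2}.$$

If $r<\infty$, Chebyshev's inequality shows that the number of bad intervals of level $n$ has integral in $x$ at most $C2^n(\Lambda\tau2^{-n})^\theta$. This decays geometrically because $\theta>1$. If $r=\infty$, there are no bad intervals of level $n$ once $2^n\ge C\Lambda\tau$. In both cases a.e. $x$ has only finitely many bad intervals.

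Call $I$ *active* if $I^*$ contains a bad interval of length at most $|I|$. Parents of active intervals are active. The maximal inactive intervals, which we call *leaves*, form a finite partition of $J$, and no leaf is bad.

Adjacent leaves $I,I'$ satisfy $|I'|\ge|I|/2$. Otherwise the triple of the active parent of $I'$ would lie in $3I$, and $I$ would be active.

Let $N_n(x)\le2^n$ be the number of leaves of level $n$. For $n\ge1$ it is at most six times the number of bad intervals of level at least $n-1$. Thus

$$\int N_n\,dx\le C2^n(\Lambda\tau2^{-n})^\theta\qquad(n\ge1,\ r<\infty).\tag{2.6}$$

*Step 2: chaining.* For each leaf $I$, apply Lemma 2.3 on $I^*$, and call the resulting constants $c_I,\delta_I$. Let $I,I'$ be adjacent leaves with $|I'|\le|I|$ and radii $\ell'\le\ell\le\sqrt2\ell'$. Then $I'\subset I^*$, and $|f_\ell-f_{\ell'}|\le Cg_\ell$ by the Poincaré inequality. Averaging the bounds of Lemma 2.3 over $I'$ gives

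$$|c_I-c_{I'}|\le C(\delta_I+\delta_{I'}).$$

Define

$$D_n(x)=\nu\ell_n^{-2}\int_Jg_{\ell_n}^2\,dt,\qquad e(t,x)=\sum_{n\ge0}g_{\ell_n}(t).$$

The sum of $\delta_I^2$ over the leaves of level $n$ is at most $3D_n$. The Poincaré inequality and Lebesgue differentiation give $|f(t,X_t)-f_{\ell_n}(t)|\le Ce(t,x)$ almost everywhere. Therefore, for a.e. $x$ and all $s,t$ in a subset of $J$ of full measure,

$$|f(t,X_t)-f(s,X_s)|\le C\Big(e(s,x)+e(t,x)+\sum_{n\ge0}\sqrt{N_nD_n}\Big).\tag{2.7}$$

*Step 3: summation.* Volume preservation gives $\int D_n\,dx=\mathcal D$ and $\|e(t)\|_2\le C\sqrt{\nu\tau}\,\|\nabla f(t)\|_2$. The weight $G=|f(s,X_s)|$ satisfies $\|G\|_2\le m$ and $G\le M$. So the terms $e$ in (2.7) contribute at most $Cm\sqrt{\mathcal D}$, and the sum contributes at most $C\sqrt{\mathcal D}\sum_n\|G\sqrt{N_n}\|_2$.

Let $n_0\ge0$ be minimal with $2^{n_0}\ge C_0\Lambda\tau(M/m)^{2/\theta}$, where $C_0$ is a large constant. Use $N_n\le2^n$ for $n\le n_0$ and (2.6) for $n>n_0$:

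$$\sum_n\|G\sqrt{N_n}\|_2\le\sum_{n\le n_0}2^{n/2}m+C\sum_{n>n_0}2^{n/2}M(\Lambda\tau2^{-n})^{\theta/2}\le C2^{n_0/2}m.$$

For $r=\infty$ the terms with $n>n_0$ vanish. The claim follows. ∎

### 2.4. Proof of Theorem 2.1

In the notation of Proposition 2.4, for $s\in[t_0,t_0+\tau]$ we have

$$m^2-2\mathcal D\le\int f(s,X_s)f(s+\tau,X_{s+\tau})\,dx+\int f(s,X_s)\big(f(s,X_s)-f(s+\tau,X_{s+\tau})\big)\,dx.$$

Average in $s$. By (1.3), the first term contributes at most $\varrho(\tau)\mathcal D/(\nu\tau)$. Proposition 2.4 and Young's inequality then give

$$m^2\le\frac{C\mathcal D}{\tau}\Big(T_0+\Lambda\tau^2(M/m)^{2/\theta}\Big).$$

The energy $E=\|f\|_2^2$ drops by $2\mathcal D$ on $J$. Iterating, we find that if $\|f(t_0)\|_\infty\le M$ and $E(t_0)\le2\mu$, then

$$E(t_0+t)\le\mu\qquad\text{for }t\ge C\big(T_0+\Lambda\tau^2(M^2/\mu)^{1/\theta}\big).\tag{2.8}$$

Take $M=\|f^{in}\|_\infty$ and successively $\mu=2^{-i}M^2$. For $r<\infty$ we obtain $E(t)\le2^{-i}M^2$ whenever $t\ge C(T_0+\Lambda\tau^2)2^{i/\theta}$. This is (2.2).

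For (2.1), normalize $E(s)=1$ and define $T_*$ by $T_*=\Lambda\tau^2(\nu T_*)^{-d/(2\theta)}$. Explicitly, $\nu T_*=(K\nu^\sigma\tau^{1+\sigma})^{2/\kappa}$. By (2.4), from time $s+T_*$ onward we may take $M^2=C(\nu T_*)^{-d/2}$. Two applications of (2.8) bring $E$ down to $1/4$ within a further time $C(T_0+T_*)$. ∎

### 2.5. Polynomial and exponential mixing

**Corollary 2.5.** *The bounds (1.5), (1.6) and the bounded data estimate of Section 1.4 hold for $0<\nu<1/2$, with constants that also depend on $K$ and on the parameters of $\varrho$.*

*Proof.* For (1.5), take $\tau=\nu^{-2\sigma/(p\kappa+2+2\sigma)}$. This balances the two terms containing $\nu^{-1}$ in (2.1), and $\tau\le\nu^{-q}$ because $\kappa\ge2\sigma$. For (1.6), take $\tau=C|\ln\nu|^{1/p}$, so that $\varrho(\tau)\le C\nu$. If $\sigma=1$, then $\Lambda=K$ and $\theta=r$. Use (2.2) with $\tau=\nu^{-1/(2+p)}$ or $\tau=C|\ln\nu|^{1/p}$. ∎

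## 3. Concrete examples

Suppose that $\varrho(t)=a_1e^{-a_2t}$.

**Sobolev fields.** In $W^{1,r}$, $r>1$, we obtain $T_\nu\lesssim\nu^{-d/(2r+d)}|\ln\nu|^{4r/(2r+d)}$. In two dimensions the exponent $1/(r-1)$ of [9] becomes $1/(r+1)$. The planar mixer of Elgindi and Zlatoš [13] lies in $W^{1,r}$ for $r<(3+\sqrt5)/2$. Its time-scale improves from $\nu^{-0.62}$ to $\nu^{-0.28}$, and to $|\ln\nu|^2$ for bounded data.

**Hölder fields.** In $C^\sigma$ we obtain $T_\nu\lesssim\nu^{-(1-\sigma)/(1+\sigma)}|\ln\nu|^2$.

**Bounded $BV$ fields.** By interpolation, bounded fields in $\mathcal B^1_1$ lie in $\mathcal B^{1/r}_r$ for every $r>1$. Letting $r\downarrow1$ gives $T_\nu\le C_\delta\nu^{-d/(d+2)-\delta}$ for all $\delta>0$. By Theorem 4.1, the exponent $d/(d+2)$ is optimal.

## 4. Optimality of the time-scales

**Theorem 4.1.** *Let $d\ge2$ and $(\sigma,r)\ne(1,\infty)$. Each statement below holds, for all small $\nu$, for some $u\in\mathcal B^\sigma_r$ that is independent of $\nu$ and is Lipschitz in $x$ on bounded time intervals.*

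- **(E)** *$u$ is bounded, mixes with rate $a_1e^{-a_2t}$, and $T_\nu\ge c\,\nu^{-1+2\sigma/\kappa}|\ln\nu|^{2(1+\sigma)/\kappa}$.*
- **(P)** *Given $p>0$: $u$ is bounded, mixes with rate $at^{-p}$, and $T_\nu\ge c\,\nu^{-q}|\ln\nu|^{-4/p}$, with $q$ as in (1.5).*
- **(S)** *Given $r(1+\sigma)<2$ and $\delta>0$: $u$ mixes with rate $a_1e^{-a_2t}$, and $T_\nu\ge\nu^{-1+\delta}$.*

We shield a small cube from a mixing flow and run narrow opposing lanes through it. Inviscid particles stay in their lanes and leave the cube, while diffusing particles change lanes and remain. The fact that a stream function of size $O(\nu)$ cannot enhance dissipation is taken from [8].

In this section $|x|$ is the sup-distance from $x$ to the origin, $Q_R=\{|x|\le R\}$, and $\nabla^\perp=(\partial_2,-\partial_1,0,\dots,0)$. Coordinate indices are taken modulo $d$. Time is divided into unit *steps*, each carrying an independent random parameter in a compact set.

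### 4.1. A random mixer

A *background step* consists of $d$ successive shear flows, each of duration $1/d$, with maps

$$x_{i+1}\mapsto x_{i+1}+\operatorname{Re}\big[\xi_i(e^{2\pi\mathrm ix_i}-1)\big],\qquad i=1,\dots,d.$$

The $\xi_i$ are independent and uniform in the complex disc of radius $A$. This is a variant of Pierrehumbert's model that fixes the origin. We study it through its two-point motion, following [3, 4, 11].

Let $\Phi_n$ be the map of $n$ steps, and set

$$PH(x,y)=\mathbb EH(\Phi_1x,\Phi_1y),\qquad V(x,y)=|x|^{-1/2}+|y|^{-1/2}+|x-y|^{-1/2}.$$

**Lemma 4.2.** *For large $A$ there are $C,\gamma>0$ such that, for $0,x,y$ distinct and $z=(x,y)$,*

$$\mathbb E|\Phi_nx|^{-1/2}\le C|x|^{-1/2},\qquad\int V\,d\big|P^n(z,\cdot)-\mathrm{Leb}\big|\le Ce^{-\gamma n}V(z).\tag{4.1}$$

*Proof.* Let $\Delta=x-y$. The $i$-th shear adds to $\Delta_{i+1}$ a random variable bounded by $w=A|e^{2\pi\mathrm ix_i}-e^{2\pi\mathrm iy_i}|\ge4A|\Delta_i|$, with density at most $1/w$. The new value therefore satisfies

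$$\mathbb E|\Delta'_{i+1}|^{-1/2}\le C\min\big\{|\Delta_{i+1}|^{-1/2},\ 1+(A|\Delta_i|)^{-1/2}\big\}.$$

For the first bound, distinguish the cases $w\le|\Delta_{i+1}|/2$ and $w>|\Delta_{i+1}|/2$.

Choose $i$ with $|\Delta_i|=|\Delta|$. Use the first bound for shear $i-1$ (if $i>1$) and the second for shears $i,\dots,d$. For large $A$, the first coordinate after one step satisfies

$$\mathbb E|\Delta_1'|^{-1/2}\le C_0+\tfrac12|\Delta|^{-1/2},\tag{4.2}$$

with $C_0\ge1$ independent of $A$. Taking $y=0$ and iterating gives the first claim. We also obtain $P^2V\le V/4+9C_0/2$.

Let $\mathcal G\subset\mathbb T^2$ be the set of $(a,b)$ with $|a|^{-1/2}+|b|^{-1/2}+|a-b|^{-1/2}\le20C_0$. It has positive measure. If $V(z)\le13C_0$, then by (4.2) we have $(x_1,y_1)\in\mathcal G$ after one step with probability at least $1/2$.

If $(x_i,y_i)\in\mathcal G$, the points $1,e^{2\pi\mathrm ix_i},e^{2\pi\mathrm iy_i}$ form a uniformly nondegenerate triangle. The two displacements in the $i$-th shear are then uniformly distributed on an ellipse of inradius at least $cA$. For large $A$, the new pair $(x_{i+1},y_{i+1})$ thus has density at least $1/2$ on $\mathbb T^2$. Hence $P^2(z,\cdot)\ge2^{-d-1}\mathrm{Leb}|_{\mathcal G^d}$ on $\{V\le13C_0\}$.

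Harris' theorem [16] states the following. Suppose a Markov kernel satisfies $PV\le\lambda V+b$ with $\lambda<1$, and dominates a fixed nonzero measure on $\{V\le b'\}$ for some $b'>2b/(1-\lambda)$. Then it converges geometrically to its unique invariant probability in the norm $\sup|H|/(1+V)$. Apply this to $P^2$, which preserves Lebesgue measure. ∎

### 4.2. Narrow lanes

We use the time interval $[2^j,2^{j+1})$, called *epoch* $j$, to treat diffusivities comparable to $2^{-j}$. Here $j\ge j_0$ with $j_0$ large, and constants are independent of $j$. In this subsection $\nu=2^{-j}$.

In cases (E) and (P), set

$$R=R_*=(\nu^\sigma\tau^{1+\sigma})^{1/\kappa},\qquad\tau=\begin{cases}j&\text{in (E)},\\ \big\lfloor\nu^{-2\sigma/(p\kappa+2+2\sigma)}j^{-2/p}\big\rfloor&\text{in (P)}.\end{cases}$$

In case (S), set $R=\nu^\alpha$ and $R_*=\nu^{\delta/3}$, where the small constant $\alpha$ and the constant integer $\tau$ are chosen below. In every case $L:=\ln(1/R)\asymp j$. In (P) we have $R^2L^2\le C\tau^{-p}$.

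Fix a smooth mean-free $\zeta$ supported in $Q_R$, obtained by rescaling a fixed function so that $\|\zeta\|_2=1$.

**Lemma 4.3.** *For $k=1,2$ there is a smooth divergence-free field $w_k$ on $[0,\tau]$, supported in $Q_{\bar R}$ with $\bar R=CR$, which satisfies (1.2) with $K=C$ and has the following properties.*

*(i) Its time-$\tau$ map is bi-Lipschitz with constant $R^{-C}$. It sends $x\in Q_{2R}$ to $x+s_k(x_2)e_1$, where $s_1^2+s_2^2=100R^2$.*

*(ii) There are functions $\zeta_t$ supported in $Q_{\bar R}$, with $\zeta_0=\zeta_\tau=\zeta$, $\|\zeta_t\|_2=1$ and $\|\nabla\zeta_t\|_2\le C/R_*$, such that*

$$\partial_t\zeta_t+w_k\cdot\nabla\zeta_t=\nabla^\perp\Psi\cdot\nabla\zeta_t\qquad\text{for some }\Psi\text{ with }|\Psi|\le C\nu.$$

*Proof.* Let $\chi$ be a smooth cutoff on $\mathbb R^d$ that equals one on $Q_{15}$ and is supported inside $Q_{30}$.

*Cases (E) and (P).* Let $\ell=\nu\tau/(10R)$. Since $(\nu\tau/R^2)^\sigma=R^{1-\sigma+d/r}/\tau\le1$, we have $\ell\le R$. Put

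$$\Psi=-\nu\chi(x/R)\cos(x_2/\ell+k\pi/2),\qquad w_k=\nabla^\perp\Psi,\qquad\zeta_t=\zeta.$$

Then $|w_k|+\ell|\nabla w_k|\le CR/\tau$. So (1.2) holds with constant

$$C(R/\tau)\,\ell^{-\sigma}R^{d/r}\le CR^\kappa\tau^{-1-\sigma}\nu^{-\sigma}=C.$$

On $Q_{15R}$ the field is a shear, which gives $s_k=10R\sin(x_2/\ell+k\pi/2)$. In the variables $x_2/\ell$ and $x_i/R$ $(i\ne2)$, its Lipschitz constant is $C/\tau$. The time-$\tau$ map is therefore bi-Lipschitz with constant $CR/\ell$.

*Case (S).* We pass the cube through a moving neck and create the lanes only inside the neck. We first work at unit scale, writing $x=(x',x'')$ with $x'=(x_1,x_2)$. Define $h$ by $h^{2/r-1-\sigma}=\nu^\sigma$. Take $\alpha>0$ so small that $(1+\alpha)(1+\sigma)<2/r$ and $(h\nu)^\alpha\ge\nu^{\delta/3}$.

Choose $\chi_\alpha:\mathbb R^2\to[0,1]$ equal to one on $[-30,30]^2$ and varying so slowly in the logarithm of the radius that the Hessian of $x_1x_2\chi_\alpha$ has operator norm at most $1+\alpha$. We can take it supported in a disc of integer radius $Z=Z(\alpha)$. Let $\Theta$ be the flow map, from $s=0$ to $s=\ln(1/h)$, of

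$$v_s=-\chi(0,0,x''/2)\,\nabla^\perp\big(x_1x_2\chi_\alpha(e^sx')\big).$$

On $\{x\in Q_{30}:|x_2|\le h^2\}$ we have $\Theta x=(hx_1,x_2/h,x'')$.

We have $\|Dv_s\|\le1+\alpha+Ce^{-s}$ and $|D^2v_s|\le Ce^s$, and $v_s$ vanishes for $|x'|>Ze^{-s}$. Only times $s\le\min\{\ln(Z/|y'|),\ln(1/h)\}$ therefore affect $\Theta^{-1}$ near $y$. Grönwall's inequality gives, for $|y'|\le Z$,

$$|D\Theta^{-1}(y)|\le C(|y'|+h)^{-1-\alpha},\qquad|D^2\Theta^{-1}(y)|\le C(|y'|+h)^{-2-2\alpha}.\tag{4.3}$$

For $|t|\le Z+30$, let $\Theta_t(x)=te_2+\Theta(x-te_2)$. We take this as our time interval, so $\tau=2Z+60$. At both endpoints $\Theta_t$ is the identity on $Q_{30}$. Its velocity field is $U(y-te_2)$, where $U=e_2-(\partial_2\Theta)\circ\Theta^{-1}$.

Since $\Theta$ fixes $x''$ and preserves area in $x'$, the components of $U-e_2$ are, up to sign, entries of $D\Theta^{-1}$. Decompose $U$ smoothly into pieces supported where $|y'|+h\asymp2^{-i}$. By (4.3), the $i$-th piece satisfies (1.2) with constant $C2^{i((1+\alpha)(1+\sigma)-2/r)}$. These constants are summable.

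Next let $\ell=\nu h^2$, and let $Y_t$ be the flow of $\nabla^\perp\Psi_t$, where

$$\Psi_t=-10\nu\,\chi(x)\,\chi_1\Big(\frac{x_2-t}{h^2}\Big)\cos(x_2/\ell+k\pi/2).$$

Here $\chi_1$ is a smooth probability density on $(-1,1)$. A point of $Q_2$ moves horizontally, by $\partial_2\int^t\Psi_{t'}\,dt'$. This has size at most $10+C\nu$, so the point stays in $Q_{15}$. The total displacement is $10\sin(x_2/\ell+k\pi/2)$.

All vertical speeds in this flow are $O(\nu)$, so each trajectory spends time $O(h^2)$ in the strip $|x_2-t|\le h^2$. After replacing $x_2$ by $x_2/\ell$, the field has Lipschitz constant $Ch^{-2}$. Thus $Y_t$ is bi-Lipschitz with constant $C/\ell$.

Let $w_k$ be the velocity field of $\Theta_t\circ Y_t$, namely

$$w_k=U(\cdot-te_2)+\nabla^\perp\Psi,\qquad\Psi=\Psi_t\circ\Theta_t^{-1}.$$

Its final flow map agrees on $Q_{30}$ with that of $Y$. Since $\Theta_t$ is affine on the support of $\Psi_t$, the field $\nabla^\perp\Psi$ has size $O(1/h)$, gradient $O(1/(\nu h^2))$ and support of volume $O(h^2)$. It therefore satisfies (1.2) with constant $Ch^{-1}(\nu h)^{-\sigma}h^{2/r}=C$.

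At unit scale, take $\zeta_t=\zeta\circ\Theta_t^{-1}$. It is transported by $U(\cdot-te_2)$, and $\|\nabla\zeta_t\|_2\le Ch^{-\alpha}$ by (4.3). Finally, replace $w_k(t,x)$ by $Rw_k(t,x/R)$ and rescale $\zeta_t$ accordingly. This increases neither the constant in (1.2) nor $|\Psi|$, and gives $\|\nabla\zeta_t\|_2\le Ch^{-\alpha}/R\le C/R_*$. ∎

### 4.3. The velocity field

A *shielded step* is a modified background step. Near the origin each shear has a stream function of size $O(|x|^2)$. We multiply it by a cutoff that vanishes on $Q_{\bar R}$ and equals one outside $Q_{2\bar R}$. The Lipschitz constant remains bounded.

Let $\varepsilon=\min\{1/4,(1-\sigma+1/r)/3\}>0$. A *kick* is a step made of the $d$ successive shears

$$x_{i+1}\mapsto x_{i+1}+\xi_iR^{1-3\varepsilon}\min\big\{1,(|x_i|-\rho)_+/R\big\},\qquad i=1,\dots,d.$$

Here $\xi_i\in[0,1]$ and $\rho\in[R,2R]$ are independent and uniform. Its field is bounded, vanishes on $Q_R$, and satisfies (1.2) with constant $CR^{1-3\varepsilon+1/r-\sigma}\le C$. Its map $\mathcal K$ is bi-Lipschitz with constant $R^{-C}$.

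For each $x$, with probability at least $1-CR^\varepsilon$,

$$\text{either}\quad\mathcal Kx=x\in Q_{2R}\qquad\text{or}\qquad|\mathcal Kx|\ge R^{1-\varepsilon}.\tag{4.4}$$

Indeed, outside an event of probability $dR^\varepsilon$, no $|x_i|$ lies in $(\rho,\rho+R^{1+\varepsilon})$. If all $|x_i|\le\rho$, the first alternative holds. Otherwise take the first $i$ with $|x_i|>\rho$. Then $x_{i+1}$ is displaced uniformly over an interval of length at least $R^{1-2\varepsilon}$, and is not changed afterwards.

Let $n=\lceil C_2L\rceil$, with $C_2$ fixed later. A *block* has $b=2\tau+n+3$ steps, in this order:

1. a kick, then $\tau$ shielded steps with $w_1$ added;
2. a kick, then $\tau$ shielded steps with $w_2$ added;
3. a kick, then $n$ shielded steps.

Fill each epoch $j\ge j_0$ with blocks, truncating the last one, and put $u=0$ before time $2^{j_0}$. Every realization belongs to $\mathcal B^\sigma_r$ with uniform constants, and is bounded in cases (E) and (P).

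**The dissipation time.** Let $\nu\in[2^{-j},2^{1-j}]$, and start (1.1) from $\zeta$ at time $2^j$. Set $\zeta_t=\zeta$ whenever no $w_k$ is acting; at those times $u=0$ on $Q_R$. By Lemma 4.3(ii) and integration by parts,

$$\Big|\frac d{dt}\int f\zeta_t\Big|\le C\nu\|\nabla f\|_2\|\nabla\zeta_t\|_2.$$

The energy identity gives $\|f(2^j+t)\|_2\ge1-C\sqrt{\nu t}/R_*$ for $t\le2^j$. Hence $T_\nu\ge cR_*^2/\nu$ for every realization. This proves the lower bounds in (E), (P) and (S). It remains to find a realization that mixes.

### 4.4. Mixing estimates

Let $F$ be the map of the first $2\tau+3$ steps of a block and $\widetilde\Phi$ the map of its last $n$ steps. Let $\Phi$ be the unshielded version of $\widetilde\Phi$.

**Lemma 4.4.** *Freeze the parameters of the $2\tau$ steps in which $w_1,w_2$ act. For every $x$, with probability at least $1-R^{\varepsilon/3}$, we have $|Fx|\ge R$ and $\widetilde\Phi Fx=\Phi Fx$.*

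*Proof.* Suppose that (4.4) holds along the trajectory at all three kicks. The cube $Q_{\bar R}$ is invariant between kicks, so once the second alternative occurs, it occurs at each later kick. The first alternative cannot occur three times, since this would force $|s_1(x_2)|,|s_2(x_2)|\le4R$. Thus $|Fx|\ge R^{1-\varepsilon}$.

A background trajectory that meets $Q_{2\bar R}$ during a step begins that step in $Q_{C\bar R}$. By (4.1) and Markov's inequality, this happens during the last $n$ steps with probability at most $CnR^{\varepsilon/2}$. ∎

A *window* $I$ is a run of consecutive steps. Let $\mathfrak m_I\le1$ be the best constant in (1.3) for $s$ in the first step of $I$ and $t$ in its last step. It is a lower semicontinuous function of the parameters in $I$. For a set $J$ of steps, $\mathbb E_J$ and $\mathbb P_J$ refer to the parameters in $J$, with all others frozen.

**Lemma 4.5.** *Let $I'\subset I$ be a run of steps in epoch $j$ that excludes the first and last steps of $I$.*

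*(a) If $I'$ contains no kick and $|I'|=O(L)$, then $\mathfrak m_I\le CR^2L^2+\mathfrak m'$, where $\mathbb E_{I'}\mathfrak m'\le Ce^{-c|I'|}$.*

*(b) In cases (E) and (S), for a suitable $C_2$, if $I'$ consists of $m$ blocks, then $\mathbb E\,\mathfrak m_I\le Ce^{-cmL}$.*

*(c) If $I'$ consists of $m$ blocks, and $J$ consists of their kicks and their last $n$ steps, then $\mathbb E_J\mathfrak m_I\le C(R^{\varepsilon m/4}+me^{-\gamma n})^c$.*

*In (a) and (c), the exponent $c$ is independent of $C_2$ and $m$.*

*Proof.* We first reduce to the two-point motion. Let $\Gamma$ be the map of $I'$, and let $J\subset I'$. Suppose that

$$\|\mathbb E_JH(\Gamma\cdot,\Gamma\cdot)\|_{L^1(\mathbb T^{2d})}\le\omega\qquad\text{for all mean-free }H\text{ with }|H|\le1.\tag{4.5}$$

Taking $H=\psi\otimes\bar\psi$ gives $\mathbb E_J|\int\varphi\,(\psi\circ\Gamma)|^2\le\omega$ for mean-free $\varphi,\psi$ bounded by one. The steps before and after $I'$ are frozen and preserve this class of functions. So the same bound holds for the correlation of any two nonconstant Fourier modes between times $s$ and $t$.

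For frequencies at most $N$, these correlations are $CN$-Lipschitz in $(s,t)$, because $u\in L^\infty_tL^1_x$. Truncate at frequency $N$ and use a time grid of mesh $N^{-2d-2}$. This gives $\mathbb E_J\mathfrak m_I\le CN^{-1}+CN^{6d+4}\omega^{1/2}$. Optimizing in $N$,

$$\mathbb E_J\mathfrak m_I\le C\omega^{c},\qquad c=c(d)>0.\tag{4.6}$$

(a) Define $\mathfrak m'$ as $\mathfrak m_I$, but with $\Gamma$ replaced by the unshielded background map. By (4.1), this map satisfies (4.5) with $\omega=Ce^{-\gamma|I'|}$, and the proof of (4.6) applies to it. The two maps agree outside a set of volume $CLR^d$. For mean-free $\varphi$, the Sobolev inequality gives

$$\int_{\mathcal A}|\varphi|^2\le C|\mathcal A|^{2/d}\ln(2/|\mathcal A|)\,\|\nabla\varphi\|_2^2,$$

where the logarithm is needed only for $d=2$. By Cauchy–Schwarz and volume preservation, $\mathfrak m_I\le\mathfrak m'+CR^2L^2$.

(b) Here $\tau\le CL$. So $F$ is bi-Lipschitz with constant $e^{C_1L}$, while $\Phi$ and $\widetilde\Phi$ are bi-Lipschitz with constant $e^{C_3n}$. The constants $C_1,C_3$ do not depend on $C_2$.

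Let $W=|x-y|^{-\eta}$ with $0<\eta\le1/2$, and let $H$ be mean-free with $|H|\le W$. Since $W\le V^{2\eta}$, Hölder's inequality and (4.1) give $|P^nH|\le C(e^{-\gamma n}V)^{2\eta}$. In particular,

$$|P^nH(x,y)|\le Ce^{\eta(L-2\gamma n)}W(x,y)\qquad\text{if }|x|,|y|\ge R.$$

Let $\mathcal PH(x,y)=\mathbb EH(\widetilde\Phi Fx,\widetilde\Phi Fy)$. By Lemma 4.4, its integrand equals $\mathbf 1_{\{|Fx|,|Fy|\ge R\}}H(\Phi Fx,\Phi Fy)$ outside an event of probability $2R^{\varepsilon/3}$. As $\Phi$ is independent of $F$,

$$|\mathcal PH|\le C\Big(e^{\eta((1+C_1)L-2\gamma n)}+e^{\eta(C_1L+C_3n)-\varepsilon L/3}\Big)W.$$

Choose $C_2=(C_1+3)/(2\gamma)$, then $\eta$ small, then $j_0$ large. We get $|\mathcal PH|\le e^{-\eta L}W$. The function $\mathcal PH$ is again mean-free, so we may iterate. Since $W\ge1$ is integrable, (4.5) holds with $J=I'$ and $\omega=Ce^{-\eta mL}$.

(c) Write the two-point operator of the $i$-th block, under $\mathbb E_J$, as $\mathcal P_i=\mathcal P_i^0+\mathcal E_i$, where $\mathcal P^0_i$ uses $\Phi$ in place of $\widetilde\Phi$. Both $\mathcal P_i$ and $\mathcal P_i^0$ preserve means and contract $L^1$. Lemma 4.4 gives $\|\mathcal E_i\|_{L^\infty\to L^\infty}\le4R^{\varepsilon/3}\le R^{\varepsilon/4}$. By (4.1), $\|\mathcal P_i^0H\|_1\le Ce^{-\gamma n}\|H\|_\infty$ for mean-free $H$. The identity

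$$\mathcal P_1\cdots\mathcal P_m=\mathcal E_1\cdots\mathcal E_m+\sum_{i=1}^m\mathcal P_1\cdots\mathcal P_{i-1}\mathcal P_i^0\mathcal E_{i+1}\cdots\mathcal E_m$$

now yields (4.5) with $\omega=R^{\varepsilon m/4}+Cme^{-\gamma n}$. ∎

### 4.5. Choice of a realization

To obtain constants that are uniform in the starting time, we use the Lovász local lemma [1, Lemma 5.1.1]. Consider finitely many events $B$ determined by independent variables, and numbers $x_B\in(0,1)$. Suppose that $\mathbb P(B)\le x_B\prod(1-x_{B'})$, where the product runs over the events sharing a variable with $B$. Then all the events are avoided with positive probability. Moreover, by the standard proof, $B$ has probability at most $x_B$ conditionally on avoiding any subfamily. Our use of this conditional bound follows [15].

**Lemma 4.6.** *Given $0<a\le c/2$, there is $\delta_0>0$ with the following property. For each window $I$, let $B_I$ be an open event determined by $I$, with $\mathbb P(B_I)\le\delta_0e^{-c|I|}$. Let $B'_l$ be further open events, with finite sets $J_l$ of steps such that $\mathbb P_{J_l}(B_l')\le p_l$ for all values of the frozen parameters. If $\sum_lp_le^{a|J_l|}<1$, then some realization avoids all these events.*

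*Proof.* By compactness it suffices to treat finite subfamilies. Put $x_I=\delta_0e^{-c|I|/2}$. For small $\delta_0$, the product of $1-x_I$ over the windows containing a given step is at least $e^{-a}$. So the local lemma applies.

Let $G$ be the event that no $B_I$ occurs. Let $G_l$ be the event that no $B_I$ with $I\cap J_l=\emptyset$ occurs. The conditional bound gives $\mathbb P(G\mid G_l)\ge e^{-a|J_l|}$. As $G_l$ does not depend on the parameters in $J_l$,

$$\mathbb P(B_l'\mid G)\le\frac{\mathbb P(B'_l\cap G_l)}{\mathbb P(G)}\le p_le^{a|J_l|}.$$

A union bound finishes the proof. ∎

*End of the proof of Theorem 4.1.* Windows shorter than $2^{j_0+3}$ affect only the prefactor of the mixing rate. Let $I$ be a longer window. Since the epochs double in length, its inner steps contain a run $I'$ with $|I'|\ge|I|/4$ that lies in a single epoch $j\ge j_0$, and $I\subset[0,2^{j+3}]$.

*Cases (E) and (S).* Here $b\asymp L$. If $|I'|\le3b$, then $I'$ contains a kick-free run of length at least $|I'|/13-1$, and we apply Lemma 4.5(a). Note that $R^2L^2\le Ce^{-c|I|}$, because $|I|\le CL$. If $|I'|>3b$, then $I'$ contains at least $|I'|/(3b)$ full blocks, and we apply Lemma 4.5(b).

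In both cases $\mathbb E\,\mathfrak m_I\le Ce^{-2c|I|}$ for some $c>0$. For large $D$, Lemma 4.6 applies to $B_I=\{\mathfrak m_I>De^{-c|I|}\}$. The resulting realization mixes exponentially.

*Case (P).* Choose the constants $m$ and $C_2$ so large that the expectations in Lemma 4.5(c), and in Lemma 4.5(a) for a run of length $n$, are at most $C2^{-(p+5)j}$. For large $j$ we have $\tau\ge n$, so consecutive kicks in an epoch are separated by at least $n$ steps. There are three ranges.

- If $|I'|\le2n$, there is a kick-free run of length at least $|I'|/3-1$. As above, $\mathbb E\,\mathfrak m_I\le Ce^{-2c|I|}$, and we use the same events $B_I$.
- If $2n<|I'|\le(m+2)b$, take a kick-free run $J$ of length $n$. Here $R^2L^2\le C\tau^{-p}\le C|I|^{-p}$. Lemma 4.5(a) gives $\mathbb P_J(\mathfrak m_I>C'|I|^{-p})\le C2^{-5j}$ for a suitable constant $C'$.
- If $|I'|>(m+2)b$, Lemma 4.5(c) gives the same probability bound, with $|J|=m(n+3)$.

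Use the events from the last two ranges as the $B'_l$. Since $|J|\le Cj$, we can fix $a$ so small that $e^{a|J|}\le2^j$. At most $2^{2j+6}$ windows are associated with epoch $j$. Hence

$$\sum_lp_le^{a|J_l|}\le C\sum_{j\ge j_0}2^{-2j}<1$$

for large $j_0$. Taking $D$ large, Lemma 4.6 provides a realization with $\mathfrak m_I\le C|I|^{-p}$ for every window $I$. ∎

## References

1. N. Alon, J. H. Spencer, *The probabilistic method*, Wiley.
2. L. Ambrosio, *Transport equation and Cauchy problem for BV vector fields*, Invent. Math. 158 (2004).
3. J. Bedrossian, A. Blumenthal, S. Punshon-Smith, *Almost-sure exponential mixing of passive scalars by the stochastic Navier–Stokes equations*, Ann. Probab. 50 (2022).
4. A. Blumenthal, M. Coti Zelati, R. Gvalani, *Exponential mixing for random dynamical systems and an example of Pierrehumbert*, Ann. Probab. 51 (2023).
5. E. Bruè, Q.-H. Nguyen, *Advection diffusion equations with Sobolev velocity field*, arXiv:2003.08198.
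6. M. Colombo, M. Coti Zelati, K. Widmayer, *Mixing and diffusion for rough shear flows*, arXiv:2009.12268.
7. P. Constantin, A. Kiselev, L. Ryzhik, A. Zlatoš, *Diffusion and mixing in fluid flow*, Ann. of Math. 168 (2008).
8. W. Cooperman, G. Iyer, K. Rowan, S. Son, *Exponentially mixing flows with slow enhanced dissipation*, arXiv:2507.21305.
9. M. Coti Zelati, M. G. Delgadino, T. M. Elgindi, *On the relation between enhanced dissipation time-scales and mixing rates*, arXiv:1806.03258.
10. R. J. DiPerna, P.-L. Lions, *Ordinary differential equations, transport theory and Sobolev spaces*, Invent. Math. 98 (1989).
11. D. Dolgopyat, V. Kaloshin, L. Koralov, *Sample path properties of the stochastic flows*, Ann. Probab. 32 (2004).
12. T. M. Elgindi, K. Liss, J. C. Mattingly, *Optimal enhanced dissipation and mixing for a time-periodic, Lipschitz velocity field on $\mathbb T^2$*, arXiv:2304.05374.
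13. T. M. Elgindi, A. Zlatoš, *Universal mixers in all dimensions*, arXiv:1809.09614.
14. Y. Feng, G. Iyer, *Dissipation enhancement by mixing*, arXiv:1806.03699.
15. B. Haeupler, B. Saha, A. Srinivasan, *New constructive aspects of the Lovász local lemma*, J. ACM 58 (2011).
16. M. Hairer, J. C. Mattingly, *Yet another look at Harris' ergodic theorem for Markov chains*, Progr. Probab. 63 (2011).
17. C. Seis, *Bounds on the rate of enhanced dissipation*, arXiv:2003.08794.
18. Z. Tao, M. Zworski, *Optimal enhanced dissipation for contact Anosov flows*, arXiv:2311.01000.
19. A. Vasseur, *Higher derivatives estimate for the 3D Navier–Stokes equation*, Ann. Inst. H. Poincaré C 27 (2010).
20. J. Yang, *Construction of maximal functions associated with skewed cylinders generated by incompressible flows and applications*, Ann. Inst. H. Poincaré C 39 (2022).
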